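\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathsf N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
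\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Self-averaging in slowly varying and frozen media]{Self-Averaging of Random Parabolic Waves in Slowly Varying and Frozen Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wigner distribution of parabolic waves in a weak random medium that varies more slowly along the beam than across it. We prove that it self-averages to a solution of the elastic radiative transfer equation, or of the Fokker--Planck equation on the energy sphere, in every dimension $d\ge2$ and for all scaling exponents for which the longitudinal correlation length vanishes. This gives the ranges conjectured by Fannjiang, whose theorems require $d\ge3$ and a ratio of exponents below $4/3$. For $d\ge3$ we show that the Fokker--Planck limit needs no longitudinal decorrelation at all. It holds for a time-independent potential whose correlation length is any power $\hbar^\alpha$, $0<\alpha<1$, of the wavelength. The medium need not be Gaussian.
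\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation
\begin{equation}\label{sch}
i\hbar\frac{\partial\Psi}{\partial z}+\frac{\hbar^2}{2}\Delta\Psi+\sqrt\ell\,V\Big(\frac z\tau,\frac x\ell\Big)\Psi=0,\qquad x\in\R^d,
\end{equation}
has two readings. If $z$ is time, it governs a quantum particle in a weak random potential. If $z$ is range, it is the parabolic approximation for a beam in a medium with refractive index fluctuation $V$. Then $\hbar$ is the wavelength, and $\ell$, $\tau$ are the transverse and longitudinal correlation lengths, all relative to the propagation distance. We set
\begin{equation}\label{scal}
\hbar=\ep^2,\qquad \ell=\ep^{2\alpha},\qquad\tau=\ep^{2\beta},\qquad\gamma=\hbar/\ell,\qquad 0<\alpha\le1,\quad\beta<\alpha .
\end{equation}
The value $\beta=-\infty$ denotes the frozen medium $V(0,x/\ell)$.

Fannjiang \cite{F} obtained six deterministic transport equations as scaling limits of parabolic waves. Four of them arise when $\tau\lesssim\ell$. The other two arise in the regime (\ref{scal}), where $\tau\gg\ell$. These are established in \cite{F} for $d\ge3$ and $1<\alpha/\beta<4/3$, and the extension to $d=2$ and all $\alpha/\beta>1$ is conjectured there. The difficulty is that the wave crosses $\tau/\ell$ correlation cells before the medium changes, so that estimates based on mixing in $z$ lose powers of $\tau/\ell$. In this paper we prove both conjectured extensions. We then treat the Fokker--Planck limit in media that do not change at all.

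\section{Wigner distribution}

The Wigner distribution of a pure state $\Psi$ is
\[
W^\ep_z(x,p)=\frac1{(2\pi)^d}\int e^{-ip\cdot y}\,\Psi\Big(z,x+\frac{\hbar y}2\Big)\overline{\Psi\Big(z,x-\frac{\hbar y}2\Big)}\,dy .
\]
Equivalently, $\la W_z^\ep,\theta\ra=\la\Psi,\Op(\theta)\Psi\ra$, where $\Op(\theta)=\theta^w(x,-i\hbar\nabla)$ is the Weyl quantization. In terms of the spectral representation $V(z,x)=\int e^{iq\cdot x}\hat V(z,dq)$, it solves the Wigner--Moyal equation
\begin{equation}\label{wm}
\partial_zW^\ep_z+p\cdot\nabla_xW^\ep_z+\ell^{-1/2}\cL_zW^\ep_z=0,
\end{equation}
\[
\cL_z\theta(x,p)=\frac i\gamma\int e^{iq\cdot x/\ell}\Big[\theta\Big(x,p+\frac{\gamma q}2\Big)-\theta\Big(x,p-\frac{\gamma q}2\Big)\Big]\hat V\Big(\frac z\tau,dq\Big).
\]
For $\alpha<1$ this is the equation of \cite[Theorem 4(ii)]{F}. For $\alpha=1$ it is that of \cite[Theorem 3(ii)]{F}, with the quantity $\ep^\alpha$ of that paper renamed $\ep$. We have normalized the carrier wavenumber to $1$ by rescaling $z$ and $V$.

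Mixed states, such as those arising in time reversal \cite{BPR,F}, lead to initial data $W_0\in L^2(\R^{2d})$. Under Assumption 1 below, $V$ and its derivatives almost surely grow more slowly than any power. So (\ref{sch}) has a unitary propagator $U_{t,s}$ that preserves the Schwartz space \cite{MR}. The formula $\Op(W^\ep_z)=U_{z,0}\Op(W_0)U_{z,0}^*$ then defines a solution of (\ref{wm}) with constant $L^2$ norm. By duality it is the only weak solution bounded in $L^2$.

\section{Assumptions}

\begin{assumption}
$V$ is a real, centered, stationary field on $\R^{1+d}$ with smooth samples. Each derivative $\partial^\mu V(0)$, $|\mu|\ge0$, has moments of all orders.
\end{assumption}

\begin{assumption}
For each $L\ge2$ there is a field $V_L$, jointly stationary with $V$ and satisfying Assumption 1 uniformly in $L$, whose restrictions to sets at distance greater than $L$ are independent, and $\E|V(0)-V_L(0)|^2\le C_NL^{-N}$ for every $N$.
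\end{assumption}

By interpolation, the covariance
\[
R(z,x)=\E[V(z,x)V(0,0)]=\int e^{iq\cdot x}\check\Phi(z,q)\,dq
\]
is then a Schwartz function. We write $\Phi_0=\check\Phi(0,\cdot)$ for the transverse spectral density. The last assumption is needed only in Theorem 3.

\begin{assumption}
For each $L$ there are independent random elements $\omega_c$, $c\in\mathbb Z^d$, such that $V_L(\cdot,x)$ is a function of $(\omega_c)_{|c-x|\le L}$. Moreover, $\Phi_0$ does not vanish identically on any hyperplane through the origin.
\end{assumption}

The convolution of a Schwartz function with white noise or with compensated Poisson noise satisfies Assumptions 1, 2 and the first half of Assumption 3: one truncates the kernel.

Assumptions 1 and 2 also hold for \emph{every} Gaussian field with a Schwartz spectral density $\Phi$. Indeed, cut $R$ off smoothly and evenly at radius $L/2$. This changes $\Phi$ by a function $e_L$ that is $O(L^{-\infty})$ in Schwartz space. Choose an even Schwartz function $g\ge0$ with $g\ge1$ on $[-1,1]^{1+d}$ and Fourier transform supported in the unit ball. Then
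\[
e_L+\sum_{j\in\mathbb Z^{1+d}}g(\cdot-j)\sup_{j+[-1,1]^{1+d}}|e_L|\ \ge\ 0,
\]
and adding to $V$ an independent Gaussian field with this spectral density gives $V_L$.

These hypotheses are not formally comparable with those of \cite{F}. We ask for decorrelation in $x$ as well as in $z$. We do not ask for a compactly supported spectrum, a quasi-Gaussian moment inequality or a maximal inequality. The Gaussian fields, which are the examples given in \cite{F}, are covered by Assumptions 1 and 2.

\section{Main results}

The limiting equation is
\begin{equation}\label{lim}
\partial_zW_z+p\cdot\nabla_xW_z=\cM W_z,
\end{equation}
with one of the scattering operators
\begin{align}
\cM\theta(p)&=2\pi\int\delta\Big(\frac{|p'|^2-|p|^2}2\Big)\Phi_0(p'-p)[\theta(p')-\theta(p)]\,dp' &&(\alpha=1),\label{bol}\\
\cM\theta(p)&=\nabla_p\cdot\mathbf D(p)\nabla_p\theta,\qquad \mathbf D(p)=\frac\pi{|p|}\int_{q\perp p}\Phi_0(q)\,q\otimes q\,dq&&(\alpha<1).\label{fp}
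\end{align}
Let $\cG=p\cdot\nabla_x+\cM$, $P_z=e^{z\cG}$ and $\cD=C_c^\infty(\R^d\times(\R^d\setminus0))$. The Markov semigroup $P_z$ conserves $|p|$ and Lebesgue measure, and it maps $\cD$ into itself. It is bounded in every $C^m$ norm, locally uniformly in $z$ and in $|p|>0$; for (\ref{fp}) this is Oleinik's theorem \cite[\S3.2]{SV}. The weak solution of (\ref{lim}) is given by $\la W_z,\theta\ra=\la W_0,P_z\theta\ra$. By \emph{self-averaging} we mean that
\begin{equation}\label{sa}
\lim_{\ep\to0}\E\sup_{0\le z\le z_0}|\la W^\ep_z-W_z,\theta\ra|^2=0\qquad\text{for all }W_0,\theta\in L^2(\R^{2d}),\ z_0<\infty .
\end{equation}

\begin{theorem}
Let $d\ge2$, $\alpha=1$ and $0<\beta<1$, and let Assumptions 1, 2 hold. Then (\ref{sa}) holds with the operator (\ref{bol}). Moreover, pure states self-average uniformly: there is $c>0$ such that, for $\theta\in\cD$ and $z_0<\infty$,
\begin{equation}\label{pure}
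\sup_{\|\Psi(0)\|_2=1}\E\sup_{0\le z\le z_0}|\la W^\ep_z,\theta\ra-\la W_0^\ep,P_z\theta\ra|^2\le C\ep^c .
\end{equation}
\end{theorem}

The corresponding result of \cite{F} has $d\ge3$, $3/4<\beta<1$ and $L^2$ data. The later paper \cite{F2} mentions this regime but does not treat it. For $z$-independent potentials the mean of $W^\ep_z$ was identified by Spohn \cite{Sp}, Erd\H os and Yau \cite{EY} and Hern\'andez \cite{H}; see Butz \cite{Bu} for self-averaging on the lattice. Theorem 1 concerns a different class of media and does not contain these results.

\begin{theorem}
Let $d\ge2$ and $0<\beta<\alpha<1$, and let Assumptions 1, 2 hold. Then (\ref{sa}) holds with the operator (\ref{fp}). Moreover, if the $W_0^\ep$ are Wigner distributions of deterministic unit vectors and converge on $\cD$ to a probability measure $\mu$ on $\{p\ne0\}$, then
\begin{equation}\label{mean}
\lim_{\ep\to0}\E\la W^\ep_z,\theta\ra=\int P_z\theta\,d\mu\qquad(\theta\in\cD,\ z\ge0).
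\end{equation}
\end{theorem}

Theorems 1 and 2 cover the ranges conjectured in \cite{F}. The next theorem removes the condition $\beta>0$.

\begin{theorem}
Let $d\ge3$, $0<\alpha<1$ and $-\infty\le\beta<\alpha$, and let Assumptions 1, 2, 3 hold. Then (\ref{sa}) and (\ref{mean}) hold with the operator (\ref{fp}). In particular they hold for the time-independent Hamiltonian
\[
-\frac{\hbar^2}2\Delta-\hbar^{\alpha/2}V(0,x/\hbar^\alpha).
\]
\end{theorem}

This is a quantum version of the stochastic acceleration theorem of Kesten and Papanicolaou \cite{KP}. The closest result for waves that we know is due to Bal, Komorowski and Ryzhik \cite{BKR}, who treat acoustic waves in a frozen medium with $d\ge3$. They pass through the ray approximation, and so they need $\ell\ge|\log\hbar|^{-2/3+\nu}$ for some $\nu>0$. Theorem 3 covers every power law strictly between that regime and the regime $\ell=\hbar$ of \cite{EY}.

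\begin{remark}
Two natural statements for $\alpha<1$ are not proved here. One is Theorem 3 for $d=2$, whose classical counterpart is \cite{DGL}; our argument fails there at (\ref{loss}). The other is self-averaging of pure states, for which we identify only the mean.
\end{remark}

For Theorem 1 we bound the Dyson terms in operator norm on intervals of length about $\tau$. The method is that of Black, Drogin and Hern\'andez \cite{BDH}: the noncommutative Khintchine inequality followed by a doubling argument. For Theorem 2 the Dyson expansion is of no use on such intervals. Instead we use a second-order expansion of perturbed test function type, as in \cite{F}, on intervals of length about $\ell$. The independence that it needs comes from the fact that a wave packet has not yet met the medium in front of it. This idea underlies \cite{KP}, and we prove it for waves by induction on scales. Wave packets are also used in \cite{H}, for $\ell=\hbar$.

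For Theorem 3 we need a substitute for the stopping time at which a classical path returns to its past. We regard the wave as a vector in $L^2(\Omega\times\R^d)$ and use the Efron--Stein projections \cite{ES} as observables that record where it has been. Working in this enlarged space goes back to the Fock space approach to Gaussian media; see \cite{BN}.

\section{Weak formulation}

Throughout, $L=\ep^{-\delta}$, where $\delta>0$ is small and is fixed last. The exponent in $L^C$ never depends on $\delta$. A quantity is \emph{negligible} if it is $O(\ep^N)$ for every $N$, uniformly in the parameters at hand; random quantities are measured in $L^2(\Omega)$. We write $\approx$ for equality up to a negligible error. Test functions are real.

\begin{lemma}\label{red}
In proving the theorems we may replace $V$ by a centered stationary field, depending on $\ep$, with range of dependence $L$ and with $\|\partial^\mu V\|_\infty\le C_\mu L$. Its covariance differs from $R$ by a negligible Schwartz function. In Theorem 3 it retains the local dependence on the $\omega_c$.
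\end{lemma}

\begin{proof}
Choose $c_m>0$ so small that $M(y)=\sum_mc_m\|V_{L/2}\|_{C^m(B(y,1))}$ has all moments bounded uniformly in $L$. Let $\chi$ be the indicator of $\{M\le L\}$, mollified at unit scale, and put $\tilde V=\chi V_{L/2}-\E[\chi V_{L/2}]$. This field has the stated bounds and dependence. The difference $V-\tilde V$ is negligible, and its derivatives have bounded moments. By interpolation, its supremum over a unit ball has negligible moments of every order. This gives the assertion about $R$. Summing over balls, it also shows that
\[
\sup_{z\le z_0,\,x}\la x\ra^{-1}|V-\tilde V|(z/\tau,x/\ell)
\]
is negligible. The force for $\tilde V$ is at most $CL\ell^{-1/2}$, so the Heisenberg equations give $\|\la x\ra\tilde U_{s,z}\Op(\theta)\|\le\ep^{-C}$ for $\theta\in\cD$. By Duhamel's formula, the operators $U_{z,0}^*\Op(\theta)U_{z,0}$ for the two media differ negligibly in norm, uniformly in $z\le z_0$.
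\end{proof}

The expression $\la W^\ep_z-W_z,\theta\ra$ is bilinear in $(W_0,\theta)$ and bounded by $2\|W_0\|_2\|\theta\|_2$. So in (\ref{sa}) we may take $\theta\in\cD$ with $0\le\theta\le1$, and $W_0=F$ with $F\in\cD$ a probability density. We may further replace $F$ by the Wigner distribution of the mixture
\begin{equation}\label{mix}
\int F(\zeta)\,|\phi_\zeta\ra\la\phi_\zeta|\,d\zeta,\qquad\zeta=(x,p).
\end{equation}
Here $\phi_\zeta$ is a normalized Gaussian wave packet centered at $\zeta$, whose widths in $x$ and $p$ tend to zero. In particular, (\ref{pure}) implies (\ref{sa}).

Put $\cV_t(x)=\gamma^{-1}\ell^{-1/2}V(t/\tau,x/\ell)$, $U^0_t=e^{it\hbar\Delta/2}$ and $S_ta(x,p)=a(x+tp,p)$. Then $\Op(S_ta)=U^0_{-t}\Op(a)U^0_t$ and $\Op(\ell^{-1/2}\cL_ta)=-i[\cV_t,\Op(a)]$. With
\[
w_t(a)=\la W^\ep_t,S_{-t}a\ra,\qquad K_t=\ell^{-1/2}S_t\cL_tS_{-t},
\]
equation (\ref{wm}) becomes
\begin{equation}\label{weak}
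\frac d{dt}w_t(a)=w_t(K_ta).
\end{equation}
This holds in each realization, so $a$ may be random. The scattering operator will arise from
\begin{equation}\label{Me}
\int_{t-\sigma_0\ell}^t\E[K_sK_t]\,ds=S_t\cM^\ep S_{-t},\qquad
\cM^\ep=\int_0^{\sigma_0}\E[S_{-\sigma\ell}\cL_{t-\sigma\ell}S_{\sigma\ell}\cL_t]\,d\sigma .
\end{equation}

\section{Proof of Theorem 1}

Here $\gamma=1$. Let $h=2\tau L$ and $I_j=[jh,(j+1)h]$. We identify symbols with operators.

We cut the potential off to $|x|\le\ep^{-\nu}$, with $\nu$ a large constant. By the moment bound in the proof of Lemma \ref{red}, this changes $U_{z,0}^*\Op(\theta)U_{z,0}$ by $O(\ep^{\nu-C})$ in norm. The same holds for the operators $K_sK_ta$ with $a\in\cD$. We ignore these errors.

\subsection{Tightness}

Let $X_t=U^0_{-t}\cV_tU^0_t$. For $I=[s,t]$ write
\[
u(I)=U^0_{-t}U_{t,s}U^0_s=1+T_1(I)+T_2(I)+T_3(I),
\]
where $T_1(I)=i\int_IX_{t'}dt'$, $T_2(I)$ is the second Dyson term, and $T_3(I)$ is the remainder.

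\begin{lemma}\label{dyson}
Outside an event of negligible probability, $\|T_m(I)\|\le L^C|I|^{m/2}$ for $m=1,2,3$ and all dyadic subintervals $I$ of the blocks $I_j\subset[0,z_0+1]$.
\end{lemma}

\begin{proof}
For $|I|\le\ell$ this follows from $\|X_t\|\le CL\ell^{-1/2}$. Let $|I|>\ell$. Tile $\R^d$ by cubes $c$ of side $2\ell L$, and put $Y_c=\int_IU^0_{-t}\cV_t1_cU^0_t\,dt$. These operators are centered, and they fall into $2^d$ classes, each consisting of independent operators. Since $d\ge2$, the dispersive estimate gives
\[
\|1_cU^0_t1_c\|\le\kappa(t):=C\min(1,\ell L^2/|t|),\qquad\int_{-1}^1\kappa\le\ell L^3 .
\]
Hence, for $\|\psi\|=1$,
\[
\sum_c\|Y_c\psi\|^2\le\frac{CL^2}\ell\iint_{I^2}\kappa(t-s)\sum_c\|1_cU^0_t\psi\|\,\|1_cU^0_s\psi\|\,ds\,dt\le CL^5|I| .
\]

We use two known inequalities. The first is the Schatten class Strichartz estimate \cite[Theorem 2]{FLLS},
\[
\Big\|\int e^{-it\Delta}v(t)e^{it\Delta}dt\Big\|_{\mathfrak S^{d+2}}\le C\|v\|_{L^{1+d/2}(\R^{1+d})}.
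\]
There are polynomially many nonzero $Y_c$, so it gives $\tr(\sum Y_c^2)^{d+2}\le\ep^{-C}$. The second is the noncommutative Khintchine inequality \cite{LP}. After symmetrization it states that $\E\tr(\sum Y_c)^{2m}\le C_m\E\tr(\sum Y_c^2)^m$ for independent, centered, self-adjoint $Y_c$. Together they give
\[
\E\|T_1(I)\|^{2m}\le C_m\ep^{-C}(L^5|I|)^m\qquad(m\ge d+2),
\]
with $C$ independent of $m$. Markov's inequality and a union bound prove the claim for $T_1$.

Let $I',I''$ be the first and second halves of $I$. We have $T_2(I)=T_2(I')+T_2(I'')+T_1(I'')T_1(I')$. Iterating this $O(|\log\ep|)$ times proves the claim for $T_2$. Finally, $u(I)=u(I'')u(I')$ gives
\[
T_3(I)=T_3(I'')u(I')+(1+T_1+T_2)(I'')\,T_3(I')+O(L^C|I|^{3/2}).
\]
So $\|T_3(I)\|\le\|T_3(I'')\|+1.1\|T_3(I')\|+L^C|I|^{3/2}$. Since $2.1<2^{3/2}$, the iteration closes.
\end{proof}

Summing over dyadic pieces, we also get, outside the same event,
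\begin{equation}\label{mod}
\|u([jh,t])-1\|\le L^Ch^{1/2}\qquad(t\in I_j).
\end{equation}

\begin{lemma}\label{var}
For $a\in\cD$ and a deterministic unit vector $\psi$,
\[
\E|\la\Op(a)\psi,T_1(I_j)\psi\ra|^2\le L^C\ell^{1/3}h^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\Op(a)\psi$. Up to a negligible error, the momentum of $\phi$ lies in a fixed annulus. Put $m_c(\psi)=\int_{I_j}\|1_cU^0_t\psi\|^2dt$. By independence within classes, the left side is at most $CL^2\ell^{-1}\sum_cm_c(\phi)m_c(\psi)$. We have $\sum_cm_c(\psi)=h$, and $m_c(\psi)\le\int_{-1}^1\kappa\le\ell L^3$ by the $TT^*$ argument.

The Stein--Tomas theorem \cite[Ch.~IX]{St} bounds the Fourier extension operator from $L^2(S^{d-1})$ to $L^6(\R^d)$ for all $d\ge2$. With Plancherel's theorem in $t$ and Minkowski's inequality, it gives $\|e^{it\Delta}\phi'\|_{L^6_xL^2_t}\le C\|\phi'\|_2$ for $\phi'$ with frequencies in a fixed annulus. After rescaling, this yields $\sum_cm_c(\phi)^3\le C\ell^3L^{2d}$. Now apply H\"older's inequality with exponents $3$ and $3/2$.
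\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{coll}
For $\sigma_0\ge\tau L/\ell$ and $\theta\in\cD$, we have $\|\Op(\cM^\ep\theta-\cM\theta)\|\le C\ell/\tau$.
\end{lemma}

\begin{proof}
Inserting the definition of $\cL$ in (\ref{Me}), and using $\check\Phi(-t,-q)=\check\Phi(t,q)$, we find
\[
\cM^\ep\theta(x,p)=\int_\R d\sigma\int dp'\,\check\Phi\Big(\frac{\sigma\ell}\tau,p'-p\Big)e^{i\sigma(|p'|^2-|p|^2)/2}[\theta(y,p')-\theta(y,p)].
\]
Here $y=x+|\sigma|\ell(p'-p)/2$, and the integrand vanishes for $|\sigma|>\tau L/\ell$. Let $\theta$ vanish for $|p|<b$. Split the integral with a smooth cutoff that is supported in $|p'|<b/2$ and equals $1$ near $p'=0$.

In the outer part, integration by parts in $p'$ gives rapid decay in $\sigma$, in every $C^m$ norm in $(x,p)$. We may therefore replace $\sigma\ell/\tau$ by $0$ and $y$ by $x$ at a cost $O(\ell/\tau)$. The result is $\cM\theta$.

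In the inner part only the term $\theta(y,p)$ is present, and $|p|^2-|p'|^2\ge3b^2/4$. Integrate by parts repeatedly in $\sigma$ on each half-line. The two leading boundary terms at $\sigma=0$ cancel, and each $\sigma$-derivative gains a factor $\ell/\tau$. So this part is $O(\ell/\tau)$ in every $C^m$ norm. The Calder\'on--Vaillancourt theorem completes the proof.
\end{proof}

Let $\theta_t\in\cD$ depend smoothly on $t$, and put
\[
a_j=S_{jh}\theta_{jh},\qquad A_j=\int_{I_j}K_ta_j\,dt,\qquad B_j=\int_{I_j}dt\int_{(j-1)h}^tK_sK_ta_j\,ds .
\]
Outside the exceptional event, Lemma \ref{dyson} gives $\|B_j\|\le L^Ch$. Expand $u(I_j)$ to second order. Then move the first-order term back by one block, and the second-order terms back by two blocks. For $j\ge2$ this gives
\[
w_{(j+1)h}(a_j)-w_{jh}(a_j)=\xi_j+\xi_j'+w_{(j-2)h}(\E B_j)+O(L^Ch^{3/2}),
\]
where
\[
\xi_j=w_{(j-1)h}(A_j),\qquad\xi_j'=w_{(j-2)h}(B_j-\E B_j).
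\]
In $\xi_j$ and $\xi'_j$ the state and the observable are independent, because $h>\tau L$. So both sequences are martingale differences along each residue class of $j$ modulo $3$. By Lemma \ref{var}, $\E\xi_j^2\le L^C\ell^{1/3}h^{2/3}$. Also $\E\xi_j'^2\le L^Ch^2$, since everything is polynomially bounded on the exceptional event. By (\ref{Me}) and Lemma \ref{coll},
\[
\E B_j=\int_{I_j}S_t\cM\theta_t\,dt+O(h^2+h\ell/\tau).
\]
Sum over $j$, and use (\ref{mod}) and Doob's inequality. We obtain
\[
\E\sup_z\Big|\la W^\ep_z,\theta_z\ra-\la W^\ep_0,\theta_0\ra-\int_0^z\la W^\ep_t,(\partial_t+\cG)\theta_t\ra dt\Big|^2\le L^C\big(h+(\ell/\tau)^{1/3}\big)\le C\ep^{c_1},
\]
for some $c_1>0$ if $\delta$ is small, uniformly in $\Psi(0)$. The choice $\theta_t=P_{z-t}\theta$ gives (\ref{pure}) at each fixed $z$. The choice $\theta_t=\theta$ shows that $\la W^\ep_z,\theta\ra$ is Lipschitz in $z$ up to an error of the same size. Summing over a grid of mesh $\ep^{c_1/2}$ gives (\ref{pure}). \qed

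\section{Proof of Theorem 2}

From now on $\alpha<1$, so $\gamma$ is a positive power of $\ep$. The condition $\beta>0$ is used only in \S\ref{ident}. We put
\[
H=\ell L^2,\qquad s_0=\ell^{3/4}.
\]
We let $\eta$ denote any quantity bounded by $L^C(\gamma^{1/4}+\ell^{1/4}+\ell/\tau)$. For small $\delta$, it is below any prescribed power of $1/L$.

\subsection{Localization in phase space}

To compute second moments, we consider $n\in\{1,2\}$ particles in the same medium. The operators $U$, $S$, $P$ act on each particle, while $\cL$, $K$, $\cM$, $\cG$ are summed over the particles. A state is a vector in $\cH=L^2(\Omega\times\R^{nd})$. We write $\la a\ra_t=\la\Psi_t,\Op(a)\Psi_t\ra_\cH$ and $w_t(a)=\la S_{-t}a\ra_t$; both now include the expectation. Let
\[
\phi_\zeta(y)=c\,e^{ip\cdot y/\hbar-|y-x|^2/(2\gamma\ell^2)},\qquad(\cT\Psi)(\zeta)=(2\pi\hbar)^{-nd/2}\la\phi_\zeta,\Psi\ra,\qquad f=\E|\cT\Psi|^2,
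\]
where $\|\phi_\zeta\|=1$. Then $\cT^*\cT=1$. The \emph{mass} of $\Psi$ on a set is the integral of $f$ over that set.

We represent (\ref{mix}) by $\Psi_0=\phi_{\zeta_1}\otimes\dots\otimes\phi_{\zeta_n}$, with labels $\zeta_i$ of density $F$ that are independent of each other and of $V$. Then $\la\theta^{\otimes n}\ra_t=\E\la W^\ep_t,\theta\ra^n$. The operator (\ref{mix}) has norm at most $(2\pi\hbar)^d\|F\|_\infty$, so in this case
\begin{equation}\label{bdd}
f_t\le\|F\|_\infty^n .
\end{equation}

Put $|\zeta|_*=|x|/\ell+|p|$. Two points are \emph{near} if their $*$-distance is at most $\gamma^{1/3}$. A possibly random symbol is \emph{tame} if
\[
|(\ell\partial_x)^\mu\partial_p^{\nu}a|\le C_{\mu\nu}L^{C(1+|\mu|+|\nu|)}
\]
with deterministic constants. It is \emph{slow} if this holds without the factor $\ell$. In the variables $(x/\ell,p)$, and for small $\delta$, tame symbols belong to the standard semiclassical calculus with parameter $\gamma$ \cite[Ch.~4]{Z}. We use three consequences.

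\smallskip
(F1) We have $\|\Op(a)\|\le L^C$ and
\[
|\la\phi_\zeta,\Op(a)\phi_{\zeta'}\ra|\le C_NL^C\big(1+\gamma^{-1/2}[\,|\zeta-\zeta'|_*+\operatorname{dist}_*(\zeta,\supp a)]\big)^{-N}.
\]
By Schur's test, up to a negligible error, $|\la a\ra|$ is at most $L^C$ times the mass near $\supp a$.

(F2) The Moyal expansion reads
\[
\cL_ta=\nabla V\cdot\nabla_pa+\sum_{3\le|\mu|\le J}c_\mu\gamma^{|\mu|-1}\partial^\mu V\,\partial_p^\mu a+\text{remainder},
\]
where the spatial derivatives of $V$ are evaluated at $(t/\tau,x/\ell)$. For large $J$, the remainder has operator norm below any prescribed power of $\ep$. We always drop it; the choice of $J$ affects only constants. Thus $\cL_t$ is a differential operator. Like $S_u$ for $|u|\le2H$, it preserves tameness.

(F3) We have $\int af=\la G*a\ra$, where $G$ is a Gaussian of $*$-width $\sqrt\gamma$. By Taylor expansion, $G*a-a$ may be replaced, in the same sense as in (F2), by $\gamma$ times a tame symbol supported in $\supp\nabla a$.

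\subsection{Averaging}

Let $\cA(\zeta)$ be the $\ell$-neighborhood of the segments $x_i+[H,2H]p_i$, $i\le n$. This is the region just ahead of the particles. We call $\Psi_u$ \emph{fresh at $\zeta$} if there is a $\sigma$-algebra $\cF$ with two properties:
\begin{itemize}
\item $\cF$ is independent of $(\cV_t(y):t\ge u,\ y\in\cA(\zeta))$;
\item for all $\zeta'$ near $\zeta$, $(\cT\Psi_u)(\zeta')$ differs negligibly from an $\cF$-measurable variable.
\end{itemize}

\begin{lemma}\label{avg}
Let $\theta$ be deterministic and tame, with $\nabla\theta$ supported in a fixed compact subset of $\{p_i\ne0\text{ for all }i\}$. Let $\cN_u$ be the set of points near $\supp S_{t-u}\nabla\theta$. Suppose that, for $t-2H\le u\le t$, the state $\Psi_u$ solves the Schr\"odinger equation, has norm at most $1$, and is fresh on $\cN_u$. Put $m=\sup_u\int_{\cN_u}f_u$.

\emph{(i)} Up to a negligible error, $|\ell^{-1/2}\la\cL_t\theta\ra_t|\le L^Cm$.

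\emph{(ii)} Let $\theta$ be slow. If $n=2$, suppose that the mass on $\cN_u\cap\{|x_1-x_2|\le LH\}$ is negligible. Then $\ell^{-1/2}\la\cL_t\theta\ra_t=\int f_t\,\cM\theta+O(\eta)$.
\end{lemma}

\begin{proof}
Let $a=S_t\theta$. Two applications of (\ref{weak}) give
\[
w_t(K_ta)\approx w_{t-H}(K_ta)+\int_{t-H}^tw_{t-2H}(K_sK_ta)\,ds+\int_{t-H}^t\int_{t-2H}^sw_u(K_uK_sK_ta)\,du\,ds .
\]
By (F1) and (F2), the last term is $O(H^2\ell^{-3/2}L^Cm)=O(\ell^{1/2}L^Cm)$, up to a negligible error.

The first two terms involve expressions $\la b\ra_u$, with $u=t-H$ or $u=t-2H$. In both, $b(\zeta)$ depends only on the spatial derivatives of $\cV$ at the points $(u+\sigma,x_i+\sigma p_i)$, $H\le\sigma\le2H$. We claim that $\la b-\E b\ra_u\approx0$. Expand it in the states $\phi_\zeta$. By (F1), only pairs with $\zeta\in\cN_u$ and $\zeta'$ near $\zeta$ contribute. The matrix element for such a pair is the integral of $b-\E b$ against a modulated Gaussian. We may restrict this integral to $*$-distance $2\gamma^{1/3}$ from $\zeta$. The matrix element then becomes a centered, polynomially bounded function of the medium in $[u,\infty)\times\cA(\zeta)$. By freshness, it is independent of the two amplitudes that multiply it, up to negligible errors. This proves the claim.

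Since $\E K_ta=0$, formula (\ref{Me}) with $\sigma_0=L^2$ now gives
\[
\ell^{-1/2}\la\cL_t\theta\ra_t\approx\la S_{2H}\cM^\ep\theta\ra_{t-2H}+O(\ell^{1/2}L^Cm).
\]
The symbol $\cM^\ep\theta$ is tame and supported in $\supp\nabla\theta$. This proves (i).

For (ii), the terms of $\cM^\ep\theta$ that couple two particles vanish unless $|x_1-x_2|\le CH$. So they contribute negligibly. For a single particle, $S_{-u}\cL_sS_u$ has the leading term $\nabla V(s/\tau,(x-up)/\ell)\cdot(\nabla_p+u\nabla_x)$. Hence, up to $\eta$ times a tame symbol,
\[
\cM^\ep\theta=-\int_0^{L^2}\nabla_p\cdot\big[\nabla_x^2R(\sigma\ell/\tau,\sigma p)\nabla_p\theta\big]d\sigma .
\]
Since $-\int_0^\infty\nabla_x^2R(0,\sigma p)\,d\sigma=\mathbf D(p)$, this equals $\cM\theta$ up to the same kind of error. By (\ref{weak}), returning from time $t-2H$ to time $t$ costs $H\ell^{-1/2}L^C$. Finally apply (F3).
\end{proof}

\begin{corollary}\label{eqn}
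Let $\theta_t$ and $\partial_t\theta_t$ be deterministic, slow, and supported in a fixed compact subset of $\{p_i\neq0\text{ for all }i\}$. Let $\Psi_t$ be a solution of norm at most $1$ on $[t',t'']$. Suppose that the hypotheses of Lemma \ref{avg}(ii) hold for $\theta_t$ when $t'+5s_0\le t\le t''$. Then
\[
\int\theta_{t''}f_{t''}-\int\theta_{t'}f_{t'}=\int_{t'}^{t''}\!\!\int f_t\,(\partial_t+\cG)\theta_t\,d\zeta\,dt+O(\eta).
\]
This remains true if the equation has a source of norm at most $\ep^{-C}$, supported at distance at least $LH$ from the $x$-support of $\theta_t$.
\end{corollary}

\begin{proof}
Integrate (\ref{weak}), and use (F3) and Lemma \ref{avg}(ii). The initial stretch contributes $O(s_0\ell^{-1/2}L^C)=O(\eta)$. By (F1), the source contributes negligibly to each use of (\ref{weak}).
\end{proof}

\subsection{Propagation of wave packets}

For one particle, put
\[
\cB_r(\zeta,t)=\{(x',p'):|p'-p|\le r,\ |x'-x-tp|\le\ell+2r|t|\}.
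\]
For two particles, take the product of these sets.

\begin{proposition}\label{prop}
Fix $k\ge3$ and put $r=L^{-k}$. There is $k'\ge k$, depending only on $k$ and $d$, such that the following holds with $T=L^{-k'}$ when $\delta$ is small. For $p$ in any compact subset of $\R^d\setminus0$ and $|t-s|\le T$, the state $U_{t,s}\phi_\zeta$ has negligible mass outside $\cB_r(\zeta,t-s)$. For $|t-s|\le s_0$ this holds in each realization, uniformly.
\end{proposition}

We first show how such a bound gives freshness. For $E\subset\R^d$, let $U^E$ be the propagator with the potential set to zero on $E$. By Duhamel's formula, for one particle,
\begin{equation}\label{duh}
\|(U_{s,t}-U^E_{s,t})\phi\|\le\ep^{-C}\Big|\int_s^t\|1_EU_{u,t}\phi\|\,du\Big| .
\end{equation}
Suppose that backward packets stay in $\cB_{r'}$, with $r'=o(1)$, for times up to $t-s$. Then $U_{u,t}\phi_\zeta$ is negligible in the half-space ahead of $\zeta$ for $s\le u\le t$. Writing $\hat p=p/|p|$, we conclude that
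\begin{equation}\label{cav}
U_{s,t}\phi_\zeta\approx U^E_{s,t}\phi_\zeta\qquad\text{if }E\subset\{y:(y-x)\cdot\hat p\ge3\ell\}.
\end{equation}
For two particles, the same holds for $E=E_1\cup E_2$, provided that each packet also stays at distance $\ell$ from the other particle's set.

Take for $E$ the $2\ell L$-neighborhood of $\cA(\zeta)$. If $\|\Psi_s\|\le1$ in each realization, then for $\zeta'$ near $\zeta$,
\[
\la\phi_{\zeta'},\Psi_t\ra\approx\la U^E_{s,t}\phi_{\zeta'},\Psi_s\ra .
\]
So $\Psi_t$ is fresh at $\zeta$ in either of two cases:
\begin{equation}\label{cases}
\begin{gathered}
\Psi_s\text{ is independent of the medium; or}\\
\Psi_s\text{ is a function of the labels and of the medium up to time $s$, and }t-s>\tau L .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
It suffices to take $n=1$. Complex conjugation exchanges the two time directions, so each step below applies to both.

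\emph{Step 1: nested cutoffs.} Take $s=0$ and a final time $t_1>0$. Put
\[
\varrho_t(x',p')=\max\Big(\frac{|x'-tp'-x|}{\ell+rt_1},\frac{|p'-p|}r\Big),\qquad m(\lambda)=\sup_{0\le t\le t_1}\int_{\varrho_t\ge\lambda}f_t .
\]
Since $\{\varrho_{t_1}\le1\}\subset\cB_r(\zeta,t_1)$, we must show that $m(1)$ is negligible.

Fix $\frac12\le\lambda<\lambda_1<\lambda'\le1$. Let $a\ge0$ be a smooth cutoff that vanishes for $\varrho_0\le\lambda_1$ and equals $1$ for $\varrho_0\ge\lambda'$. We can choose it so that $S_{-u}a$ is tame for $u\le t_1$, with $C=k$. By (F3), for each $t$ we have $\int f_tS_{-t}a\approx w_t(\tilde a)$, where $\tilde a$ has the same tameness and $\tilde a-a$ is supported in $\supp\nabla a$. The term $w_0(\tilde a)$ is negligible. Points near $\supp S_{-u}\nabla\tilde a$ satisfy $\varrho_u\ge\lambda$. So (\ref{weak}) and (F1) give, up to a negligible error and even in each realization,
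\[
m(\lambda')\le t_1\ell^{-1/2}L^C\,m(\lambda).
\]
If $U_{u,0}\phi_\zeta$ is fresh on $\{\varrho_u\le2\}$ for $u\le t_1$, we may use Lemma \ref{avg}(i) after time $2H$. This gives instead
\[
m(\lambda')\le(t_1+\ell^{1/2})L^{C_1}m(\lambda),\qquad C_1=C_1(k,d)\ge k .
\]
Put $k'=C_1+1$. For $t_1\le s_0$ in the first inequality, or $t_1\le T$ in the second, the factor is $O(1/L)$. Iterating any fixed number of times shows that $m(1)$ is negligible. So the proposition holds in each realization for times up to $s_0$. It holds up to any time $t_1\le T$ for which freshness is known.

\emph{Step 2: induction on the time scale.} Suppose that the proposition holds for times up to $t_1\ge s_0$, for all compact sets of momenta. Divide an interval of length in $(t_1,Lt_1]$ into at most $L+1$ equal pieces of length at most $t_1$. At each intermediate time, write $\Psi=\cT^*\cT\Psi$ and discard the part of $\cT\Psi$ outside the region reached so far. The remaining coefficients are bounded by $(2\pi\hbar)^{-d/2}$ in each realization. By Minkowski's inequality, each piece therefore adds only a negligible amount to the discarded norm.

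Hence packets stay in $\cB_{2Lr}$ for times up to $Lt_1$, in both directions. Since $2Lr=o(1)$, (\ref{cav}) applies. The first case of (\ref{cases}) gives freshness up to time $Lt_1$. Step 1 then proves the proposition up to time $\min(Lt_1,T)$. We reach $T$ after a number of rounds that does not depend on $\ep$.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{tight}
Take the initial state (\ref{mix}). Suppose that for every $N$ we have, when $\delta$ is small enough,
\begin{equation}\label{fixed}
\sup_{z\le z_0}\E|\la W^\ep_z,\theta\ra-\la W^\ep_0,P_z\theta\ra|^2\le CL^{-N}.
\end{equation}
Then (\ref{sa}) holds.
\end{proposition}

\begin{proof}
Use Proposition \ref{prop} with $k=3$. For $|t-s|\le T$, let $\mathbf U=\cT U_{t,s}\cT^*$. Cut phase space into cubes of side $r$, and decompose $[\theta,\mathbf U]$ into the corresponding blocks. The blocks between cubes at distance more than $Cr$ have negligible total Hilbert--Schmidt norm. Each remaining block has norm $O(r)$, and there are boundedly many in each row and column. Now
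\[
[\cT^*\theta\cT,U_{t,s}]=\cT^*[\theta,\mathbf U]\cT,\qquad\cT^*\theta\cT=\Op(\theta)+O(\gamma).
\]
So $|\la W^\ep_t-W^\ep_s,\theta\ra|\le Cr$ outside an event of negligible probability. A union bound over a polynomially fine grid makes this simultaneous in $s$ and $t$. Summing (\ref{fixed}) over a grid of mesh $T$, with $N=k'+1$, finishes the proof.
\end{proof}

\subsection{Identification of the limit}\label{ident}

Now let $\beta>0$. Fix $k$, and take $\delta$ so small that $2\tau L\le T$ and $\tau L^2\le r$. Apply (\ref{cases}) with $s=\max(0,t-2\tau L)$. It shows that the solution is fresh at all times, on every compact subset of $\{p_i\ne0\text{ for all }i\}$. For $n=2$ we must restrict to $|x_1-x_2|\ge r/2$.

For $n=1$, Corollary \ref{eqn} with $\theta_t=P_{z-t}\theta$ gives
\[
\E\la W^\ep_z,\theta\ra=\la W^\ep_0,P_z\theta\ra+O(\eta).
\]
This proves (\ref{mean}). For $n=2$ and the initial state (\ref{mix}), use the test function
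\[
\theta_t(\zeta_1)\,\theta_t(\zeta_2)\big[1-\chi((x_1-x_2)/r)\big],
\]
where $\chi\in C^\infty_c$ equals $1$ on the unit ball. Only the transport term in $\cG$ acts on the cutoff. It produces a function of size $O(1/r)$ on a set of measure $O(r^d)$. By (\ref{bdd}),
\[
\E\la W^\ep_z,\theta\ra^2=\la W^\ep_0,P_z\theta\ra^2+O(r^{d-1}+\eta).
\]
Since $d\ge2$ and $k$ is arbitrary, (\ref{fixed}) follows. \qed

\section{Proof of Theorem 3}

We use two kinds of initial states. One is (\ref{mix}), with $n=1$ or $2$. The other is a deterministic one-particle state of norm at most $1$, with negligible mass outside a compact subset of $\{p\ne0\}$. The latter suffices for (\ref{mean}). Indeed $f_0\to\mu$ by (F3), so $\Psi_0$ is close in norm to $\cT^*1_B\cT\Psi_0$ for a large compact set $B\subset\{p\ne0\}$.

Fix $k$, take $r$ and $T$ from Proposition \ref{prop}, and put $\rho=rT$ and $t_j=jT$. Let
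\[
\cK_m=\{|x_i|\le m\Lambda,\ (m\Lambda)^{-1}\le|p_i|\le m\Lambda\text{ for all }i\}.
\]
Choose $\Lambda$ so large that $\cK_1$ contains $\supp\theta^{\otimes n}$, and also the paths of the limiting process up to time $z_0$ from a neighborhood of the initial support. Put $\cK=\cK_2$ if $n=1$, and $\cK=\cK_2\cap\{|x_1-x_2|\ge20\Lambda T\}$ if $n=2$.

\subsection{A modified evolution}

Place the variable $\omega_c$ at the site $\ell c$. For $B\subset\R^d$, let $\E_B$ integrate out the variables at the sites in $B$, and put $\N_B=1-\E_B$. These are commuting orthogonal projections in $L^2(\Omega)$, and
\[
\N_{B\cup B'}\le\N_B+\N_{B'}.
\]
Also, $\N_B$ commutes with $\cV_t(y)$ if $\operatorname{dist}(y,B)>\ell L$. One may think of $\N_B$ as the event that the wave has left a trace in $B$.

Define forward cones and half-balls by
\begin{align*}
\cC(\zeta)&=\bigcup_i\bigcup_{s_0\le s\le T}B(x_i+sp_i,10rs),\\
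\cE(\zeta,t)&=\bigcup_i\{y:|y-x_i|\le rt,\ (y-x_i)\cdot\hat p_i\ge2\ell L\}.
\end{align*}
Put
\[
\Pi=\cT^*\mathbf E\,\cT,\qquad\mathbf E(\zeta)=1_\cK(\zeta)\,\E_{\cC(\zeta)} .
\]
This is a contraction of $\cH$ that commutes with every $\N_B$. Let $\Psi'$ start from $\Psi_0$, be multiplied by $\Pi$ at each time $t_j$, and solve the Schr\"odinger equation in between. At $t_j$, the symbol $\Psi'_{t_j}$ denotes the state before the multiplication. By unitarity, the true solution satisfies
\begin{equation}\label{tele}
\|\Psi_z-\Psi'_z\|_\cH\le\sum_{t_j<z}\|(1-\mathbf E)\cT\Psi'_{t_j}\| .
\end{equation}
From now on, $f_t$ is the density of $\Psi'_t$.

\begin{lemma}\label{step}
\emph{(a)} For $0<t\le T$, the state $\Psi'_{t_j+t}$ has negligible mass outside $\cK_3$. If $n=2$, it also has negligible mass on $\{|x_1-x_2|\le\Lambda T\}$.

\emph{(b)} For $4s_0\le t\le T$ and $\zeta'$ in any fixed $\cK_m$, the variable $\N_{\cE(\zeta',t)}(\cT\Psi'_{t_j+t})(\zeta')$ is negligible.
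\end{lemma}

\begin{proof}
Measure time from $t_j$. After multiplication by $\Pi$, the state is $\int_\cK g_\zeta\phi_\zeta\,d\zeta$, where $g_\zeta=\E_{\cC(\zeta)}g_\zeta$ and $\int\|g_\zeta\|_{L^2(\Omega)}d\zeta\le\ep^{-C}$. So it suffices to treat one term $g\,U_{t,0}\phi_\zeta$ with $\|g\|_{L^2(\Omega)}=1$. We must rule out that $g$ concentrates on the rare media for which Proposition \ref{prop} fails.

For $t\le s_0$, the pathwise part of Proposition \ref{prop} proves (a). It also gives, uniformly in the realization,
\[
U_{s_0,0}\phi_\zeta\approx\int_{\cB_r(\zeta,s_0)}c(\zeta'')\phi_{\zeta''}\,d\zeta'',\qquad c(\zeta'')=(2\pi\hbar)^{-nd}\la\phi_{\zeta''},U_{s_0,0}\phi_\zeta\ra .
\]
Let $\omega'$ agree with $\omega$ at the sites in $\cC(\zeta)$, and with an independent copy $\tilde\omega$ elsewhere. Its propagator $U'$ has the law of $U$ and is \emph{independent of $g$}.

By Proposition \ref{prop}, for $s_0\le s\le T$ the packet $U'_{s,s_0}\phi_{\zeta''}$ is concentrated in $\cB_{2r}(\zeta,s)$. So the $i$-th particle is concentrated in $B(x_i+sp_i,5rs)$, where the two potentials agree. As in (\ref{duh}), $\|(U_{t,s_0}-U'_{t,s_0})\phi_{\zeta''}\|$ is bounded by a negligible function of $\omega'$. By independence, this stays negligible after multiplication by $g$. Hence, in mean square over both copies,
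\begin{equation}\label{rep}
g\,U_{t,0}\phi_\zeta\approx g\int_{\cB_r(\zeta,s_0)}c(\zeta'')\,U'_{t,s_0}\phi_{\zeta''}\,d\zeta''.
\end{equation}
For the same reason, the right side has negligible mass outside $\cB_{2r}(\zeta,t)$. This proves (a).

If $\zeta'\notin\cB_{3r}(\zeta,t)$, the amplitude at $\zeta'$ is itself negligible, because the kernel of $\cT\cT^*$ has Gaussian decay. So let $\zeta'\in\cB_{3r}(\zeta,t)$. Put $\cE=\cE(\zeta',t)$, and let $E$ be its $\ell L$-neighborhood. Pair (\ref{rep}) with $\phi_{\zeta'}$, and consider the three factors.
\begin{itemize}
\item Since $\cE\subset\cC(\zeta)$, the factor $g$ does not depend on the sites in $\cE$.
\item Since $t\ge4s_0$, the packet $U_{s,0}\phi_\zeta$, $s\le s_0$, stays away from $E$ in each realization. By (\ref{duh}), we may replace $U$ by $U^E$ in $c(\zeta'')$.
\item By (\ref{cav}), we may switch off the potential on $E$ in $\la\phi_{\zeta'},U'_{t,s_0}\phi_{\zeta''}\ra$. The error is again bounded by a negligible function of $\omega'$.
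\end{itemize}
For $n=2$, the separation built into $\cK$ keeps each packet away from the other particle's part of $E$. After these replacements, no factor depends on the sites in $\cE$. Averaging over $\tilde\omega$ proves (b).
\end{proof}

Tile $\R^d$ by cubes $Q$ of diameter $\rho/100$, and let $mQ$ denote the concentric dilates. Let $f^Q_t$ be the density of $\N_Q\Psi'_t$. Then $f^Q_t\le f_t$ pointwise, and $f^Q_0=0$.

\begin{lemma}\label{sub}
Let $\Theta_t\ge0$ satisfy the slowness and support conditions of Corollary \ref{eqn}. Then
\[
\int\Theta_zf_z\le\int\Theta_0f_0+\int_0^z\!\!\int f_t\,(\partial_t+\cG)\Theta_t+\eta .
\]
The same holds for $f^Q$, provided that $\Theta_t$ vanishes whenever some $x_i$ lies in $2Q$.
\end{lemma}

\begin{proof}
For $t\ge4s_0$ and $\zeta'$ near $\zeta$, the $\ell L$-neighborhood of $\cA(\zeta)$ lies in $\cE(\zeta',t)$. So by Lemma \ref{step}(b), $\Psi'_{t_j+t}$ is fresh at $\zeta$, with $\cF$ generated by the labels and the sites outside that neighborhood. The state $\N_Q\Psi'$ is also fresh, since the projections commute. It solves the Schr\"odinger equation up to a source supported where some $x_i$ is within $\ell L$ of $Q$. By Lemma \ref{step}(a), Corollary \ref{eqn} therefore applies to both states between consecutive times $t_j$.

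It remains to treat the jumps. Schur's test gives $\|[\sqrt\Theta,\cT\cT^*]\|\le\gamma^{1/4}L^C$. So for $\|\Xi\|_\cH\le1$,
\[
\|\sqrt\Theta\,\cT\Pi\Xi\|\le\|\sqrt\Theta\,\mathbf E\cT\Xi\|+\eta\le\|\sqrt\Theta\,\cT\Xi\|+\eta .
\]
There are only $L^C$ steps, so the total error is again $\eta$.
\end{proof}

Taking $\Theta_t=P_{z-t}\Theta$, we obtain for slow $\Theta\ge0$
\begin{equation}\label{dom}
\int\Theta f_z\le\int(P_z\Theta)f_0+\eta .
\end{equation}
Apply this to a function that equals $1$ on $\cK_3\setminus\cK_2$ and vanishes on $\cK_1$. With Lemma \ref{step}(a), it shows that the mass outside $\cK_2$ is at most $\eta$. If $n=2$, then $f_0\le C$ and $P_z$ preserves Lebesgue measure, so
\begin{equation}\label{dom2}
\int\Theta f_z\le C\int\Theta+\eta .
\end{equation}
In both cases, therefore,
\begin{equation}\label{out}
\int_{\cK^c}f_{t_j}\le CT^d+\eta .
\end{equation}

\subsection{Returns to the trace}

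Let $\cZ_Q$ be the set of one-particle points $(x,p)\in\cK_2$ for which $Q$ meets $\cC(x,p)\setminus B(x,\rho)$. Choose a slow function $\theta^Q\ge1_{\cZ_Q}$, bounded by $1$ and supported in the Euclidean $\rho/100$-neighborhood of $\cZ_Q$. Let $y_Q$ be the center of $Q$. On $\supp\theta^Q$ we have $(y_Q-x)\cdot\hat p\ge\rho/2$. For fixed $p$, the $x$-section of this support has measure at most $CT\rho^{d-1}$.

\begin{lemma}\label{ret}
For $0\le u\le z_0$, we have $\int P_u\theta^Q\le CT\rho^{d-1}$. Moreover, $P_u\theta^Q(x,p)\le CLT\rho^{d-1}$ for $x\in4Q$ and all $p$.
\end{lemma}

\begin{proof}
The first bound follows from the invariance of Lebesgue measure.

By Assumption 3 and the continuity of $\Phi_0$, the matrix $\mathbf D(p)$ is positive definite on $p^\perp$. So the momentum $p_s$ of the limiting process is a uniformly elliptic diffusion on a sphere, and $\dot x_s=p_s$. The pair $(x_s,\hat p_s)$ satisfies the uniform parabolic H\"ormander condition on $\R^d\times S^{d-1}$. For such diffusions, the theorem of Kusuoka and Stroock \cite[Corollary 3.25]{KS}, applied in charts, bounds the transition density by $Cu^{-\nu}$ for $u\le1$ and some $\nu=\nu(d)$. The bound is uniform for $|p|$ in a compact range, because $\mathbf D$ is homogeneous and the speed can be scaled out. With the Markov property, this proves the second bound for $u\ge u_0:=L^{-1/\nu}$.

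Let $u<u_0$. A path from $x\in4Q$ that ends in $\supp\theta^Q$ has $(x_u-x)\cdot p_u<0$. Hence $p_s\cdot p_u<0$ for some $s\le u$, and so $\sup_{s\le u}|p_s-p|\ge|p|/2$. By the Burkholder--Davis--Gundy inequality, this event has probability $O(u_0^N)$ for every $N$.
\end{proof}

\begin{proposition}\label{key}
For $t_j\le z_0$,
\begin{equation}\label{loss}
\|(1-\mathbf E)\cT\Psi'_{t_j}\|^2\le CT^d+CLT\rho^{d-2}+\eta .
\end{equation}
\end{proposition}

\begin{proof}
The left side equals
\[
\int_{\cK^c}f_{t_j}+\int_\cK\E|\N_{\cC(\zeta)}(\cT\Psi'_{t_j})(\zeta)|^2d\zeta .
\]
The first term is bounded by (\ref{out}). The second vanishes for $j=0$, so let $j\ge1$. The set $\cC(\zeta)$ is covered by $\cE(\zeta,T)$ and the cubes $Q$ with $\zeta_i\in\cZ_Q$ for some $i$. By Lemma \ref{step}(b), the contribution of $\cE(\zeta,T)$ is negligible. By the symmetry between the particles, it remains to bound
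\[
\Sigma=\sum_Q\int_\cK\theta^Q(\zeta_1)f^Q_{t_j}\,d\zeta .
\]
Only $O(\rho^{-d})=O(L^C)$ cubes contribute.

Let $\chi_0$ be a fixed cutoff that equals $1$ near $\cK_3$ and is supported in $\cK_4$. Let $\chi_Q$ equal $1$ on $2Q$ and be supported in $3Q$. Let $\tilde\chi_Q$ equal $1$ on $3Q$ and be supported in $4Q$. All three are smooth with values in $[0,1]$. Apply Lemma \ref{sub} to $f^Q$, with
\[
\Theta_t=\vartheta_t(\zeta_1)\,\chi_0(\zeta)\prod_i(1-\chi_Q(x_i)),\qquad\vartheta_t=P_{t_j-t}\theta^Q .
\]
On $\cK$ we have $\Theta_{t_j}=\theta^Q(\zeta_1)$. Indeed, on the support of this function, $x_1$ is at distance at least $\rho/2$ from $y_Q$, and $x_2$ is at distance at least $\Lambda T$.

We have $(\partial_t+\cG)\vartheta_t=0$. The derivatives of $\chi_0$ contribute negligibly, by Lemma \ref{step}(a). Only the transport term acts on $\chi_Q$. Since $f^Q_0=0$ and $f^Q_t\le f_t$, we get
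\[
\Sigma\le\frac C\rho\int_0^{t_j}\sum_i\sum_Q\int f_t\,\vartheta_t(\zeta_1)\,\tilde\chi_Q(x_i)\,\chi_0\,d\zeta\,dt+\eta .
\]
For $i=1$, use the pointwise bound of Lemma \ref{ret}. The cubes $4Q$ have bounded overlap and the total mass is at most $1$, so the sum over $Q$ is at most $CLT\rho^{d-1}$. For $i=2$, use (\ref{dom2}) and the integral bound of Lemma \ref{ret}. Each cube contributes at most $C\rho^d\cdot T\rho^{d-1}+\eta$, so the sum over $Q$ is at most $CT\rho^{d-1}+\eta$. Hence $\Sigma\le CLT\rho^{d-2}+\eta$.
\end{proof}

\subsection{Identification of the limit}

Since $d\ge3$, $\rho=rT$ and $T\le r$, the right side of (\ref{loss}) is at most $CLrT^2$ when $\delta$ is small. The sum in (\ref{tele}) has $O(1/T)$ terms. Therefore
\begin{equation}\label{close}
\sup_{z\le z_0}\|\Psi_z-\Psi'_z\|_\cH\le C\sqrt{Lr}=CL^{(1-k)/2}.
\end{equation}
By Lemma \ref{step}(a), it follows that $\int\chi_0f_z\ge\|\Psi_0\|_\cH^2-C\sqrt{Lr}$.

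Apply (\ref{dom}) to $\Theta=\theta^{\otimes n}$ and to $\chi_0-\Theta$, both of which are nonnegative. Since $\int(P_z\chi_0)f_0\le\|\Psi_0\|^2_\cH$, the two inequalities give
\[
\int\Theta f_z=\int(P_z\Theta)f_0+O(\sqrt{Lr}).
\]
By (\ref{close}) and (F3), the true solution satisfies
\[
\E\la W^\ep_z,\theta\ra^n=\la W_0^\ep,P_z\theta\ra^n+O(L^{(1-k)/2}).
\]
For deterministic initial states and $n=1$, this proves (\ref{mean}). For the initial state (\ref{mix}), the cases $n=1,2$ give (\ref{fixed}), since $k$ is arbitrary. Proposition \ref{tight} then yields (\ref{sa}). \qed

\begin{thebibliography}{99}

\bibitem{BKR} G. Bal, T. Komorowski and L. Ryzhik, Self-averaging of Wigner transforms in random media, \emph{Comm. Math. Phys.} 242 (2003), 81--135.

\bibitem{BPR} G. Bal, G. Papanicolaou and L. Ryzhik, Self-averaging in time reversal for the parabolic wave equation, \emph{Stoch. Dyn.} 2 (2002), 507--531.

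\bibitem{BDH} A. Black, R. Drogin and F. Hern\'andez, Tail bounds for the Dyson series of random Schr\"odinger equations, arXiv:2502.02566.

\bibitem{BN} S. Breteaux and F. Nier, Waves in a random medium: endpoint Strichartz estimates and number estimates, arXiv:2207.09723.

\bibitem{Bu} M. Butz, Dynamical self-averaging for a lattice Schr\"odinger equation with weak random potential, arXiv:1312.6979.

\bibitem{DGL} D. D\"urr, S. Goldstein and J. L. Lebowitz, Asymptotic motion of a classical particle in a random potential in two dimensions: Landau model, \emph{Comm. Math. Phys.} 113 (1987), 209--230.

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{EY} L. Erd\H os and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} 53 (2000), 667--735.

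\bibitem{F} A. C. Fannjiang, Self-averaged scaling limits for random parabolic waves, arXiv:math-ph/0306001; published version in \emph{Arch. Ration. Mech. Anal.} 175 (2005), 343--387. Theorem numbers refer to the preprint.

\bibitem{F2} A. C. Fannjiang, Self-averaging scaling limits of two-frequency Wigner distribution for random paraxial waves, arXiv:physics/0609200.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Strichartz inequality for orthonormal functions, \emph{J. Eur. Math. Soc.} 16 (2014), 1507--1526.

\bibitem{H} F. Hern\'andez, Quantum diffusion via an approximate semigroup property, arXiv:2206.12998.

\bibitem{KP} H. Kesten and G. C. Papanicolaou, A limit theorem for stochastic acceleration, \emph{Comm. Math. Phys.} 78 (1980), 19--63.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

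\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 303 (1986), 289--292.

\bibitem{MR} A. Maspero and D. Robert, On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms, \emph{J. Funct. Anal.} 273 (2017), 721--781.

\bibitem{Sp} H. Spohn, Derivation of the transport equation for electrons moving through random impurities, \emph{J. Stat. Phys.} 17 (1977), 385--412.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
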